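# Rigidity of periodic and symmetric frameworks with bars, hinges and molecular bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross characterized the generically rigid periodic body-bar frameworks in $\mathbb R^3$ with a fixed lattice. Tanigawa extended her theorem to all dimensions and to crystallographic groups, again with a fixed lattice. We give a rank formula for bars and hinges in every dimension, for every group of isometries and arbitrary lattice flexibility. We then prove that in $\mathbb R^3$ the formula also holds for molecular frameworks, in which all hinges at an atom are concurrent. This gives a periodic molecular theorem for fixed, partially flexible and fully flexible lattices. It also gives a symmetry-forced molecular theorem for every fixed group of isometries.

## 1. Previous results and what is new

Write $D=\binom{d+1}{2}$. Rigidity always means infinitesimal rigidity under motions that preserve the given periodicity or symmetry.

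Ross [9] proved that a $\mathbb Z^3$-gain graph $(V,E)$ gives a generically minimally rigid body-bar framework on the fixed torus if and only if $|E|=6|V|-3$ and
$$|F|\le 6|V(F)|-6+\sum_{i=1}^{k(F)}(3-i)\qquad(\emptyset\ne F\subseteq E),$$
where $k(F)$ is the rank of the net gains of the cycles in $F$. The strongest related results I know are the following.

* Tanigawa [11] proved Ross's conjecture for all $d$. He also treated body-bar frameworks with point-group symmetry, and with crystallographic symmetry when the **lattice is fixed**. Recent work on global rigidity [2] builds on this theorem.
* For a **flexible lattice**, Borcea, Streinu and Tanigawa [1] characterized the quotient graphs that admit some rigid choice of gains. For prescribed gains they solved the case of one orbit of bodies. Malestein and Theran [7] solved the planar bar-joint problem.
* Finite body-bar and body-hinge frameworks were characterized by Tay [12] and Whiteley [13]. Schulze and Tanigawa [10] treated hinges for point groups $(\mathbb Z/2)^n$, including non-symmetric motions.
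* Katoh and Tanigawa [5] proved the **molecular conjecture** for finite frameworks without symmetry. In $\mathbb R^3$ it says that making the hinges of each body concurrent does not change the generic rank. Porta, Ros, Schulze, Sljoka and Whiteley [8] conjectured symmetric versions. I know of no earlier proof of a periodic or symmetric version.

Theorem 1 removes the fixed-lattice hypothesis from the theorems of Ross and Tanigawa, for prescribed gains and any number of bodies, and it allows hinges. Theorem 2, the main result, adds molecular bonds in $\mathbb R^3$. Neither proof uses the rigidity theorems above.

## 2. Definitions and results

### Motions

Let $d\ge2$. Let $\mathfrak g$ be the $D$-dimensional space of velocity fields $S(x)=Ax+t$ on $\mathbb R^d$ with $A$ skew-symmetric. An isometry $\gamma$ with linear part $R$ acts on $\mathfrak g$ by $(\gamma S)(\gamma x)=R\,S(x)$. A superscript, as in $\mathfrak g^\gamma$, denotes a fixed subspace.

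Fix a group $\Gamma$ of isometries and a finite-dimensional space $Z$ of maps $c:\Gamma\to\mathfrak g$ satisfying $c(\gamma\delta)=c(\gamma)+\gamma c(\delta)$. These maps are the permitted infinitesimal deformations of $\Gamma$. Two cases matter most.

* **The fixed case.** $\Gamma$ is arbitrary and $Z=0$.
* **The periodic case.** $\Gamma$ consists of the translations by $Lm$, $m\in\mathbb Z^k$, where $L$ is a $d\times k$ matrix of rank $k$. We are given any linear space $\mathcal M$ of $d\times k$ matrices. Then $Z=\{c_M:M\in\mathcal M\}$, where $c_M(m)$ is the constant field $Mm$. The lattice is *fixed* if $\mathcal M=0$ and *fully flexible* if $\mathcal M$ contains all matrices.

Let $G=(V,E)$ be a finite directed multigraph, loops allowed, with gains $\psi_e\in\Gamma$. Its cover $\tilde G$ has a body $\gamma v$ for each $(\gamma,v)\in\Gamma\times V$. An edge $e=uv$ lifts to edges $\gamma e$ from $\gamma u$ to $\gamma\psi_ev$. As usual, we may reverse an edge and invert its gain, and we may change the representative of an orbit of bodies.

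Given $((S_v),c)\in\mathfrak g^V\oplus Z$, the body $\gamma v$ moves with the field $S_{\gamma v}=\gamma S_v+c(\gamma)$. The relative velocity across $e=uv$ is
$$\Delta_e=\psi_eS_v+c(\psi_e)-S_u,$$
and across $\gamma e$ it is $\gamma\Delta_e$.

Each edge imposes a constraint $\Delta_e\in\mathfrak c_e$, where $\mathfrak c_e\subseteq\mathfrak g$ has codimension $w_e$.

| Type | $\mathfrak c_e$ | $w_e$ |
|---|---|---|
| bar with ends $x,y$ | $\{S:(y-x)\cdot S(x)=0\}$ | $1$ |
| hinge | fields vanishing on the affine span of $d-1$ points | $D-1$ |
| weld | $0$ | $D$ |
| bond ($d=3$) | fields vanishing on the line through two atoms | $5$ |

Each bar and each hinge of $G$ has its own defining points. Bonds share theirs. Each vertex carries a finite set of *atoms* $i$ with positions $p_i$, and the copy $\gamma i$ lies at $\gamma p_i$. A bond $e=uv$ comes with an atom $i$ of $u$ and an atom $j$ of $v$, and it joins $i$ to $\psi_ej$. The usual molecular model has one atom per body and only bonds.

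We call $G$ *admissible* if the following hold.

* **(A1)** Each bond joins two distinct atoms of the cover, and no two edges of $G$ lift to bonds joining the same pair of atoms.
* **(A2)** No half-turn in $\Gamma$ exchanges the ends of a bond.

Condition (A2) is vacuous in the periodic case.

Let $K$ be the field generated by the entries of the $\psi_e$ and of the $c(\psi_e)$, for $c$ in a basis of $Z$. A realization is *generic* if the coordinates of the atoms and of the points defining bars and hinges are algebraically independent over $K$.

A *motion* is an element of $\mathfrak g^V\oplus Z$ satisfying all constraints. Let $\operatorname{mot}(G)$ be the dimension of the space of motions of a generic realization. The framework is *rigid* if in every motion all bodies of $\tilde G$ have the same field.

### The formula

For $F\subseteq E$, let $C$ range over the components of $(V,F)$, including isolated vertices. Let $\Gamma_C$ be the group of gains of closed walks in $C$ at a chosen root. Let $Z_F$ consist of those $c\in Z$ whose restriction to each $\Gamma_C$ has the form $\gamma\mapsto S-\gamma S$ for some $S\in\mathfrak g$ depending on $C$. Put
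$$\nu(F)=\sum_C\dim\mathfrak g^{\Gamma_C}+\dim Z_F,\qquad 
\mu(G)=\max_{F\subseteq E}\Big(\nu(F)-\sum_{e\notin F}w_e\Big).$$

**Theorem 1.** For all $d$, $\Gamma$ and $Z$, every gain graph of bars, hinges and welds satisfies $\operatorname{mot}(G)=\mu(G)$.

**Theorem 2.** Let $d=3$. In the periodic case with any $\mathcal M$, and in the fixed case with any $\Gamma$, every admissible gain graph of bars, hinges, welds and bonds satisfies $\operatorname{mot}(G)=\mu(G)$.

In the periodic case the count is explicit. Let $W_C\subseteq\mathbb R^k$ be the span of the net gains of the cycles in $C$. Let $q_M$ be the quadratic form $m\mapsto Lm\cdot Mm$. Let $\kappa(F)$ be the rank of the linear map $M\mapsto(q_M|_{W_C})_C$ on $\mathcal M$. Define
$$\rho(F)=\sum_C\Big(D|V(C)|-D+\sum_{i=1}^{\dim W_C}(d-i)\Big)+\kappa(F).$$
Let $G^*$ be obtained by replacing each edge $e$ with $w_e$ parallel bars of the same gain. Call an edge set $I$ of $G^*$ *sparse* if $|F|\le\rho(F)$ for all $F\subseteq I$.

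**Corollary 3.** In the periodic case of Theorem 1 or 2, the generic rank of the constraints is the largest size of a sparse set in $G^*$. In particular:

1. For a fixed lattice with $k=d$, we have $\kappa=0$. The framework is rigid if and only if $G^*$ has a sparse set of size $D|V|-d$.
2. For a fully flexible lattice,
$$\kappa(F)=\dim\operatorname{span}\{mm^{\mathsf T}: m\in W_C\text{ for some }C\}.$$
The framework is rigid if and only if $G^*$ has a sparse set of size $D(|V|-1)+dk$.

Both criteria can be tested in deterministic polynomial time.

Ross's theorem is part 1 with $d=3$ and bars only. Part 2 involves more than the ranks of gain spaces. For example, take six bodies in $\mathbb R^3$, the $i$th carrying three loop bars of gain $m_i\in\mathbb Z^3\setminus\{0\}$. These bars are independent exactly when the six directions $m_i$ lie on no common conic.

**Scope.** Condition (A2) cannot be dropped. One atom with one loop bond whose gain is a half-turn has $\operatorname{mot}=3$ and $\mu=2$. Throughout, $\Gamma$ acts freely on bodies. Theorem 2, unlike Theorem 1, does not cover a flexible lattice combined with non-translational symmetry.

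## 3. Bars and hinges

The argument in this section is a form of the Rado–Lovász principle for generic points on flats [6], which also underlies [11].

First,
$$\nu(F)=\dim\{((S_v),c):\Delta_e=0\text{ for all }e\in F\}.\tag{1}$$
To see this, choose representatives so that a spanning tree of each component $C$ has trivial gains. The equations say that the representatives in $C$ have a common field $S$, and that $c(\gamma)=S-\gamma S$ on generators of $\Gamma_C$, hence on all of $\Gamma_C$. They are solvable exactly when $c\in Z_F$, and then $S$ ranges over a coset of $\mathfrak g^{\Gamma_C}$.

By (1), $\nu(F+e)\ge\nu(F)-D$. So the maximum defining $\mu$ is attained by a set containing all welds. In particular, $\operatorname{mot}=\mu$ when all edges are welds.

Let $G/e$ denote $G$ with $e$ changed into a weld. Splitting the maximum according to whether $e\in F$ gives
$$\mu(G)=\max\{\mu(G/e),\ \mu(G-e)-w_e\}.\tag{2}$$
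Let $T_e\subseteq\mathfrak g$ be the space of values of $\Delta_e$ on motions of $G-e$.

**Lemma 4.** Suppose that $\operatorname{mot}=\mu$ for $G-e$ and for $G/e$. If $e$ is a bar or a hinge, then $\operatorname{mot}(G)=\mu(G)$. If $e$ is a bond, then $\operatorname{mot}(G)\ne\mu(G)$ if and only if $\mathfrak c_e\subseteq T_e\ne\mathfrak g$.

*Proof.* We have
$$\operatorname{mot}(G-e)=\operatorname{mot}(G/e)+\dim T_e,\qquad \operatorname{mot}(G)=\operatorname{mot}(G/e)+\dim(T_e\cap\mathfrak c_e).$$
By (2), $\operatorname{mot}(G)=\mu(G)$ is equivalent to
$$\dim(T_e\cap\mathfrak c_e)=\max\{0,\dim T_e-w_e\}.$$
For a hinge or a bond, this fails exactly when $\mathfrak c_e\subseteq T_e\neq\mathfrak g$. For a bar, it fails exactly when $0\ne T_e\subseteq\mathfrak c_e$.

The points defining a bar or hinge are generic over a field of definition of $T_e$. A generic bar does not annihilate a given nonzero field. Rotations about hinges span $\mathfrak g$, so a generic one lies outside a given proper subspace. Hence neither failure occurs for a bar or a hinge. ∎

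**Proof of Theorem 1.** Apply Lemma 4 and induct on the number of edges that are not welds. ∎

**Proof of Corollary 3 from the theorems.** If $\gamma$ is translation by $Lm$, then $S-\gamma S$ is the constant field $ALm$. Therefore
$$\dim\mathfrak g^{\Gamma_C}=d+\binom{d-\dim W_C}{2}=D-\sum_{i=1}^{\dim W_C}(d-i).$$

If $M=AL$ on $W_C$ with $A$ skew, then $q_M$ vanishes on $W_C$. Conversely, suppose $q_M$ vanishes on $W_C$. The bilinear form $(x,Lm)\mapsto x\cdot Mm$ on $\mathbb R^d\times LW_C$ is then skew on $LW_C$, so it extends to a skew form on $\mathbb R^d$. This gives such an $A$. Thus $\dim Z_F=\dim\mathcal M-\kappa(F)$. By (1), $\rho(F)$ is the rank of the linear map $(\Delta_e)_{e\in F}$.

The theorems now say that the constraints have rank
$$\min_F\Big(\rho(F)+\sum_{e\notin F}w_e\Big).\tag{3}$$
This is unchanged on passing to $G^*$. There it is the rank of the matroid induced by the submodular function $\rho$, whose independent sets are the sparse sets [3].

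The motions in which all bodies have the same field form a space of dimension $d$ in part 1 and $D$ in part 2. In part 2, $q_M$ ranges over all quadratic forms, which gives the expression for $\kappa$.

Finally, in both parts (3) is independent of $L$, so we may take $L$ to be a coordinate inclusion. By the matroid intersection theorem [3], (3) is the largest number of independent rows of the integer matrix of $\Delta$ with at most $w_e$ rows from the block of each edge $e$. This is computable in polynomial time. ∎

## 4. Preliminaries in dimension three

From now on $d=3$. Write $S(x)=\omega(S)\times x+S(0)$. Then $\omega(\gamma S)=(\det R)R\,\omega(S)$.

The rotation about the line through $a$ and $b$ is
$$h(a,b):x\mapsto(b-a)\times x+a\times b.$$
Identify a point $a$ with $(a,1)\in\mathbb R^4$. Then $h$ extends to an alternating bilinear map on $\mathbb R^4$ that identifies $\bigwedge^2\mathbb R^4$ with $\mathfrak g$. The space $h(a,\mathbb R^4)$ consists of the fields vanishing at $a$.

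The *force $y$ at $a$* is the functional $S\mapsto y\cdot S(a)$. A functional *passes through $a$* if it has this form, or equivalently if it annihilates $h(a,\mathbb R^4)$. A nonzero force $y$ at $a$ passes through $b$ exactly when $b-a\in\mathbb Ry$.

The classification of isometries gives the following fixed spaces. All are nonzero.

| $\gamma\neq1$ | $\mathfrak g^\gamma$ is spanned by | Dimension |
|---|---|---|
| translation | all translations, and rotations with axis parallel to $\gamma$ | 4 |
| reflection with normal $n$ | $h(o,\mathbb R^4)$, where $o=(n,0)$ | 3 |
| inversion in a point $o$ | $h(o,\mathbb R^4)$ | 3 |
| rotation or screw | rotation about and translation along the axis | 2 |
| glide reflection | translations parallel to the plane | 2 |
| other rotary reflection | rotation about the axis | 1 |

For a reflection or inversion $\sigma$, call $o\in\mathbb R^4$ its *centre*. For generic $p$, the line through $p$ and $\sigma p$ is the projective line through $p$ and $o$.

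We repeatedly use the following principle. If vectors depending polynomially over $K$ on the atom positions are linearly dependent at generic positions, then they are dependent at all positions.

**Lemma 5.** Let $\alpha\neq0$ and $\beta$ be linear maps between finite-dimensional real spaces, with $\alpha(x)$ and $\beta(x)$ dependent for all $x$. If $\operatorname{rank}\alpha\ge2$, then $\beta$ is a scalar multiple of $\alpha$. If $\operatorname{rank}\alpha=1$, then $\operatorname{im}\beta\subseteq\operatorname{im}\alpha$.

*Proof.* The coordinate forms satisfy $\alpha_i\beta_j=\alpha_j\beta_i$. If $\alpha_1,\alpha_2$ are independent, unique factorization gives $\beta_1=t\alpha_1$, and then $\beta_j=t\alpha_j$ for all $j$. In the rank one case, $\beta(x)\in\operatorname{im}\alpha$ on the dense set where $\alpha(x)\ne0$. ∎

## 5. A minimal counterexample to Theorem 2

Suppose Theorem 2 fails. Choose an admissible counterexample $G$ with the fewest non-weld edges, then the fewest vertices, then the fewest atoms.

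By Lemma 4, all non-weld edges are bonds. They form a nonempty set $B$. Every weld is a loop: otherwise we could make its gain trivial and contract it, keeping all atoms, without changing $\operatorname{mot}$ or $\mu$.

Let $U\subseteq\mathfrak g^B$ be the space of vectors $(\Delta_e)_{e\in B}$ arising from elements of $\mathfrak g^V\oplus Z$ that satisfy the welds. It does not depend on the atom positions. For a bond $e$ from atom $i$ to atom $\psi_ej$, put $h_e=h(p_i,\psi_ep_j)$. Let $\bar h_e\in Q=\mathfrak g^B/U$ be the class of the vector with $h_e$ in position $e$ and zeros elsewhere.

* A *flex* is a vector $\theta\in\mathbb R^B$ with $\sum\theta_e\bar h_e=0$. Equivalently, some motion has $\Delta_e=\theta_eh_e$ for all bonds.
* A *stress* is a vector $\lambda\in(\mathfrak g^*)^B$ that annihilates $U$ and satisfies $\lambda_e(h_e)=0$ for all bonds.

Let $s$ be the dimension of the space of stresses.

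**Lemma 6.** Up to scale there is exactly one nonzero flex $\theta$, and all its entries are nonzero. All entries of every nonzero stress are nonzero. Moreover,
$$1\le s=5|B|-\dim U+1\le5.\tag{4}$$

*Proof.* Define $\bar g_e\in Q$ like $\bar h_e$, but with generic hinges in place of the bonds. If we weld the bonds outside $B'\subseteq B$, the space of motions has dimension
$$\nu(E)+|B'|-\operatorname{rank}(\bar h_e)_{e\in B'}.$$
The same holds for hinges, with $\bar g_e$ in place of $\bar h_e$.

By minimality and Theorem 1, the two families have equal rank on every proper subset of $B$, and different ranks on $B$. On $B$ the family $\bar g$ has the larger rank, since $\bar h$ is a specialization of it. Hence deleting any $\bar g_e$ lowers the rank, so **the $\bar g_e$ are independent**.

It follows that the $\bar h_e$ form a minimal dependent set. This proves the first assertion and the equality in (4). Also $\dim Q\ge|B|$, so $s\geq1$.

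Suppose a stress has $\lambda_e=0$ and $\lambda_{e'}\ne0$. Form the space $T_{e'}$ for the graph $G-e$. It is annihilated by $\lambda_{e'}$, and it contains $h_{e'}$ because $\theta_{e'}\neq0$. By Lemma 4, $G-e$ is a smaller counterexample, a contradiction. Thus $\lambda\mapsto\lambda_e$ is injective, and $s\le5$. ∎

Fix a motion with flex $\theta$. Across every bond of $\tilde G$, its relative velocity is a nonzero rotation about that bond.

From now on, graph terms such as degree and cycle refer to bonds only. We write $V_B$ for the set of vertices incident with a bond.

**Lemma 7.**

1. No bond is a loop of $G$.
2. $\tilde G$ has no parallel bonds, and each vertex of $V_B$ has exactly one atom.
3. $\tilde G$ has no triangle.
4. In the fixed case, $G$ has no 2-cycle whose net gain preserves orientation.

*Proof.* (1) Suppose a loop at $v$ joins atom $i$ to atom $\gamma j$. Then
$$\gamma S_v-S_v+c(\gamma)=\theta_eh(p_i,\gamma p_j).$$
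If $\gamma$ is a translation or the identity, the left side is a constant field and the right side is not. So $\gamma$ is neither, and we are in the fixed case. Thus $h(p_i,\gamma p_j)$ lies in $(\gamma-1)\mathfrak g$, which is a proper subspace because $\mathfrak g^\gamma\neq0$.

If $i\ne j$, the bond is a generic line, which is impossible. So $h(p,\gamma p)\in(\gamma-1)\mathfrak g$ for all $p$.

Choose $n\ne0$ fixed by the rotation $(\det R)R$. The functional $n\cdot\omega(S)$ is $\gamma$-invariant, so $n\cdot(\gamma p-p)=0$ for all $p$. Hence $Rn=n$, $\det R=1$, and $\gamma$ is a rotation about an axis parallel to $n$. Put the origin on this axis. Then $n\cdot S(0)$ is also invariant, so $n\cdot(p\times\gamma p)=0$ for all $p$. Thus $\gamma$ is a half-turn, contrary to (A2).

(2) Two bonds between the same two bodies have different lines, by (A1), part 1 and genericity. No nonzero field is a rotation about both lines. So there are no parallel bonds.

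Now identify all atoms of each body. There are no loops or parallel bonds, so the result is admissible. The $\bar h_e$ remain dependent under this specialization, so it is still a counterexample. Minimality gives one atom per body. We write $p_x$ for the position of the atom of a body $x$ of $\tilde G$.

(3) By part 1, the bodies of a triangle lie in distinct orbits. Its three bond rotations are therefore independent. But relative velocities sum to zero around it.

(4) Lift the 2-cycle to a path $a,x,\gamma a$. By part 2, $\gamma\ne1$. Summing relative velocities shows that $h(p_a,p_x)$ and $h(p_x,\gamma p_a)$ are dependent modulo $(\gamma-1)\mathfrak g$. This then holds for all $p_a,p_x$.

Choose coordinates $\mathbb R^3=\mathbb C\times\mathbb R$ with $\gamma(\zeta,z)=(u\zeta,z+t)$ and $|u|=1$. The vertical components of $\omega(S)$ and $S(0)$ are $\gamma$-invariant. Evaluate them on the two rotations, with $p_a=(1,0)$ and $p_x=(\zeta,z)$. The resulting determinant is
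$$z\operatorname{Im}(\bar\zeta u)-(t-z)\operatorname{Im}\zeta=\operatorname{Im}\big(\bar\zeta\,(z(u-1)+t)\big).$$
It vanishes identically only if $u=1$ and $t=0$, a contradiction. ∎

Let $\mathfrak g_v$ be the subspace fixed by the gains of all welds at $v$, and put $f(v)=\dim\mathfrak g_v$. Call $v$ *free* if $f(v)=6$. Otherwise $f(v)\le4$.

Extend each stress to the oriented bonds of $\tilde G$ by $\lambda_{yx}=-\lambda_{xy}$ and $\lambda_{\gamma x,\gamma y}=\lambda_{xy}\circ\gamma^{-1}$. Taking $S_v=S\in\mathfrak g_v$, all other fields zero and $c=0$ gives an element of $U$. This yields the equilibrium condition
$$\sum_{a\sim v}\lambda_{va}(S)=0\qquad(S\in\mathfrak g_v),\tag{5}$$
where the sum is over the neighbours of $v$ in $\tilde G$.

The next lemma is the main step. Removing a vertex of degree two is also central in [5].

**Lemma 8.** If $\deg v\le2$ and $a$ is a neighbour of $v$ in $\tilde G$, then $\lambda_{va}$ passes through $p_a$ for every stress $\lambda$.

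*Proof.* Orient the bonds at $v$ away from $v$, and let $e$ be the bond to $a$. Let $Q'$ be the quotient of $Q$ by the vectors $\bar h$ of the bonds not incident with $v$. It does not depend on $p_v$, and stresses are functionals on it.

For $x\in\mathbb R^4$, let $\alpha(x)\in Q'$ be the class of $h(x,p_a)$ in position $e$. We must show that every stress annihilates $\operatorname{im}\alpha$.

If $\deg v=1$, the flex gives $\alpha(p_v)=0$. So $\alpha=0$ by genericity.

Suppose $v$ has a second bond $e'$, to $b$. Let $\beta(x)$ be the class of $h(x,p_b)$ in position $e'$. By Lemma 6, $\alpha(p_v)$ and $\beta(p_v)$ are nonzero and dependent. Hence $\alpha(x)$ and $\beta(x)$ are dependent for all $x$. If $\alpha$ has rank one, its image is spanned by $\alpha(p_v)$, which every stress annihilates, and we are done.

Otherwise Lemma 5 gives $\beta=t\alpha$. Then $\beta(p_a)=t\alpha(p_a)=0$. So $U$ contains a vector that is zero at $e$, equals $h(p_a,p_b)$ at $e'$, and is a multiple of the bond rotation at every other bond.

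Form $G'$ by welding and contracting $e$, and moving the end of $e'$ from the atom of $v$ to the atom of $a$. The vector just found gives a nonzero flex of $G'$.

The graph $G'$ satisfies (A1) by Lemma 7(2) and (3), and it satisfies (A2) by Lemma 7(4). By minimality and Theorem 1, its space of motions has the same dimension as with generic hinges. Since the $\bar g$ are independent, $G'$ has no nonzero flex. This is a contradiction. ∎

A stress is determined by any one of its entries. Lemma 8 therefore gives
$$\begin{aligned}&s\le3&&\text{if some vertex of $V_B$ has degree at most 2},\\&s=1&&\text{if two such vertices are adjacent.}\end{aligned}\tag{6}$$
If $v$ has degree one and neighbour $a$, then (5) also gives
$$1\le s\le3-\dim\{S(p_a):S\in\mathfrak g_v\}.\tag{7}$$

Call $v\in V_B$ *light* if it is free of degree two, or if it has degree one and $f(v)\ge3$. Call the other vertices of $V_B$ *heavy*.

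**Lemma 9.** Let $v$ be light, with a neighbour $a$, and let $\lambda\neq0$ be a stress.

1. If $v$ has a second neighbour $b$, then $\lambda_{va}$ is a force along the line $p_ap_b$.
2. If $\deg v=1$, then $\mathfrak g_v=\mathfrak g^\sigma$ for a reflection or inversion $\sigma\in\Gamma$, and $\lambda_{va}$ is a force along the line through $p_a$ and $\sigma p_a$.

In both cases $s=1$ and $\deg a\ge3$.

*Proof.* In case 1, (5) gives $\lambda_{va}=-\lambda_{vb}$. Apply Lemma 8 to both bonds.

In case 2, (7) shows that $\mathfrak g_v$ does not contain all translations. So some weld at $v$ has a gain $\sigma$ with nontrivial linear part. By the table, $\sigma$ is a reflection or inversion and $\mathfrak g_v=\mathfrak g^\sigma$. The values of $\mathfrak g^\sigma$ at $p_a$ fill $(\sigma p_a-p_a)^\perp$. Lemma 8 and (5) now give the line of the force.

In both cases the line is prescribed, so $s=1$. The line does not depend on $p_v$, so it misses $p_v$. If $\deg a\le2$, Lemma 8 applied to $a$ would make the force pass through $p_v$. ∎

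Put
$$\varepsilon(v)=\tfrac52\deg v-f(v),\qquad\varepsilon=\sum_{v\in V_B}\varepsilon(v).$$
By (4),
$$\varepsilon=s-1+\dim U-\sum_{v\in V_B}f(v).\tag{8}$$
A heavy vertex has $\varepsilon(v)\ge\frac12$ if its degree is one, $\varepsilon(v)\geq 1$ if its degree is two, and $\varepsilon(v)\geq\frac32$ otherwise.

A light vertex has $\varepsilon(v)=-\frac12\deg v$, and all its neighbours are heavy. So, if $H$ is the graph induced on the heavy vertices,
$$\varepsilon=|E(H)|+\sum_{v\text{ heavy}}\big(2\deg v-f(v)\big).\tag{9}$$

## 6. Proof of Theorem 2 in the periodic case

Every $\mathfrak g_v$ contains the translations. By (7), there are no vertices of degree one.

We first show that
$$\varepsilon\le s+2,\quad\text{and}\quad\varepsilon\le s+1\ \text{ if some vertex of $V_B$ is not free.}\tag{10}$$
To bound $\dim U$ from above, we may discard the vertices outside $V_B$, extend $L$ to an invertible $3\times3$ matrix, and allow all $3\times3$ matrices $M$.

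For each $M$, the welds confine $S_v$ to a coset of $\mathfrak g_v$ or to the empty set. So the solutions of the weld equations form a space of dimension at most $\sum f(v)+9$. A weld of gain $m\ne0$ imposes $q_M(m)=0$, which lowers this bound by one. The map $\Delta$ vanishes on the six-dimensional space in which every $S_v$ equals one field $Ax+t$ and $M=AL$. Now (8) gives (10).

**Lemma 10.** Every subgraph $(V',B')$ with $\emptyset\neq B'\subseteq B$ satisfies $2|B'|\le3|V'|-4$.

*Proof.* For $e=uv$, put $b_e=\psi_ep_v-p_u$. The angular velocities $\omega_v=\omega(S_v)$ of our motion satisfy
$$\omega_v-\omega_u=\theta_eb_e.\tag{11}$$
Let $\Phi$ be the space of $\varphi\in(\mathbb R^3)^B$ such that $\varphi_e\cdot b_e=0$ for all $e$ and
$$\sum_{e=uv}\varphi_e\cdot(\xi_v-\xi_u)=0\qquad\text{for all }\xi\in(\mathbb R^3)^{V_B}.$$
Each $\varphi\in\Phi$ gives a stress $\lambda_e(S)=\varphi_e\cdot\omega(S)$. So a nonzero $\varphi\in\Phi$ has no zero entry. We claim that $\Phi=0$.

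The motion and $\theta$ solve a linear system whose coefficients are polynomials in the positions $p$ over $K$. We may therefore choose them as rational functions of $p$, so that (11) holds identically. Differentiating in a direction $\xi$ gives
$$\dot\omega_v-\dot\omega_u=\dot\theta_eb_e+\theta_e(\xi_v-\xi_u).$$
Pair this with $\varphi\in\Phi$ and sum over $e$. We get $\sum\theta_e\varphi_e\cdot(\xi_v-\xi_u)=0$ for all $\xi$. Thus $(\theta_e\varphi_e)_e\in\Phi$.

Suppose $\varphi\ne0$, and fix a bond $e_0$. The element $((\theta_e-\theta_{e_0})\varphi_e)_e$ of $\Phi$ has a zero entry, so it vanishes. Hence $\theta$ is constant.

There is a cycle in $B$, because all degrees are at least two. Summing (11) around it shows that its net gain is zero. It therefore lifts to a cycle of $\tilde G$, with generic atom positions $x_1,\dots,x_n$ and $n\ge3$. Summing relative velocities gives $\sum h(x_i,x_{i+1})=0$. Evaluating at the origin gives $\sum x_i\times x_{i+1}=0$, which is false for generic points. This proves the claim.

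Since $\Phi=0$, the $2|B|$ linear equations expressing $\xi_v-\xi_u\in\mathbb Rb_e$ are independent. On $(V',B')$ their solution space thus has dimension $3|V'|-2|B'|$. It contains the constant solutions and the nonconstant solution $\omega$, so its dimension is at least four. ∎

Consequently $(V_B,B)$ has no 2-cycle, no triangle and no $K_{2,3}$. Also $\sum_{v\in V_B}(3-\deg v)\ge4$, so at least four vertices have degree two.

**Suppose there is no light vertex.** The vertices of degree two are then not free. By (6) and (10), $\varepsilon\le4$. Every vertex contributes at least one to $\varepsilon$, so there are exactly four vertices, all of degree two. Now (6) gives $s=1$, and (10) gives $\varepsilon\le2$. This is a contradiction.

**Suppose there is a light vertex.** Then $s=1$. So $\varepsilon\le3$, and $\varepsilon\le2$ unless all vertices of $V_B$ are free.

Every term in (9) is nonnegative. Define the *cost* of a component of $H$ to be its contribution to (9). We claim that every component costs at least two.

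A component of cost at most one is a single vertex or a single edge. Each of its vertices has a light neighbour, and so has degree at least three by Lemma 9. The cost bound forces each to be free of degree three.

Fix a nonzero stress and a vertex $u$ of this component. By Lemma 9, a bond from $u$ to a light vertex carries a force along the line from $p_u$ to the atom of the other neighbour of that light vertex. If the component is an edge $uv$, then (5) at its two ends shows that the stress on $uv$ passes through both atoms. In either case, (5) at $u$ gives
$$\sum_{i=1}^3t_i(a_i-p_u)=0,\qquad t_i\ne0,$$
where $a_i$ is a lattice translate of $p_{v_i}$ for some vertex $v_i$. We have $v_i\neq u$ because there are no 2-cycles.

Some vertex occurs exactly once among $v_1,v_2,v_3$. For a single-vertex component, this holds because there is no $K_{2,3}$. For an edge $uv$, the vertex $v$ occurs once because there is no triangle. The corresponding $a_i$ is generic relative to $p_u$ and the other two points. This contradicts the displayed equation and proves the claim.

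Since $\varepsilon\le3$, the graph $H$ is connected and has at most three edges. It is therefore a tree, on $n\le4$ vertices. Let $\ell\ge1$ be the number of light vertices. Lemma 10 gives
$$2(n-1+2\ell)\le3(n+\ell)-4,\qquad\text{that is,}\qquad\ell\le n-2.$$
So $n\ge3$, and $H$ has at least two leaves. Each leaf has a light neighbour, hence degree at least three, hence at least two bonds to light vertices. Thus $\ell\ge2$, which forces $n=4$ and $\ell=2$.

Now (9) gives $\varepsilon\ge3$, so all vertices of $V_B$ are free. The four heavy vertices then have degree at least three. But their degrees sum to $2\cdot3+2\ell=10$. This contradiction proves the periodic case. ∎

## 7. Proof of Theorem 2 in the fixed case

Let $\tau$ be the dimension of the kernel of $(\Delta_e)_{e\in B}$ on $\bigoplus_{v\in V_B}\mathfrak g_v$. Then (8) becomes
$$\varepsilon=s-1-\tau.\tag{12}$$

**Suppose there is no light vertex.** Then all $\varepsilon(v)$ are positive.

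Suppose $v$ has degree one, so that $f(v)\le2$. A nonzero field vanishes on at most a line. The zeros of all nonzero members of $\mathfrak g_v$ therefore lie in a set of dimension at most two, so evaluation at a generic point is injective on $\mathfrak g_v$. By (7), $s\le3-f(v)$. Then $\varepsilon(v)>s-1$, contrary to (12).

So all degrees are at least two. There are at least two vertices, since no bond is a loop. If some vertex has degree two, then $\varepsilon\le2$ by (6) and (12). There are then exactly two vertices, both of degree two. But now $s=1$ and $\varepsilon\le0$, a contradiction.

So all degrees are at least three. Since $\varepsilon\le4$, there are exactly two vertices, joined by at least three bonds. Two of their gains have linear parts with the same determinant. This contradicts Lemma 7(4).

**Suppose there is a light vertex.** Then $s=1$ and $\varepsilon=-\tau\le0$.

In (9), assign half of each edge of $H$ to each of its ends. A heavy vertex of degree at most two has only heavy neighbours, so it contributes $\varepsilon(v)>0$. Every other heavy vertex contributes at least zero. It follows that $\tau=0$, and that every heavy vertex is free of degree three with only light neighbours.

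We shall contradict $\tau=0$ using the following lemma.

**Lemma 11.** Let $\gamma$ be an isometry. Let $N$ be one of $\gamma-1$, $\gamma^{-1}-1$ and $\gamma+\gamma^{-1}-2$, viewed as a linear map $\mathbb R^4\to\mathbb R^3$, and assume $N\ne0$. There is a nonzero subspace $\mathfrak k\subseteq\mathfrak g^\gamma$ that is fixed by every isometry $\delta$ for which $Np$ and $(\delta-1)p$ are dependent for all $p$. The same $\mathfrak k$ works for $\gamma-1$ and $\gamma^{-1}-1$.

*Proof.* If $\operatorname{rank}N\ge2$, take $\mathfrak k=\mathfrak g^\gamma$. Lemma 5 gives $\delta=1+tN$ as $4\times4$ matrices. Isometries act on fields, written as $4\times4$ matrices, by conjugation. A field commuting with $\gamma$ therefore commutes with $\delta$.

If $\operatorname{im}N=\mathbb Rn$, let $\mathfrak k$ consist of the translations perpendicular to $n$. By Lemma 5, $\operatorname{im}(\delta-1)\subseteq\mathbb Rn$. Let $R$ be the linear part of $\gamma$ or of $\delta$. For $y\perp n$ these inclusions give $y\cdot Ry=y\cdot y$, so $Ry=y$.

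Finally, $\gamma-1$ and $\gamma^{-1}-1$ have the same image. ∎

Fix a nonzero stress and a heavy vertex $v$, and put $p=p_v$. Lemma 9 and (5) give
$$\sum_{i=1}^3t_i(a_i-p)=0,\qquad t_i\ne0.\tag{13}$$
For a neighbour of degree two, $a_i$ is the atom position at the far end of the path of length two. For a pendant neighbour, $a_i=\sigma p$ with $\sigma$ a reflection or inversion.

Thus each $a_i$ is an image under $\Gamma$ of the atom of a heavy vertex. By genericity, no heavy vertex other than $v$ occurs exactly once in (13). This leaves the four possibilities below for the component of $v$ in $(V_B,B)$.

Choose representatives so that a spanning tree of the component has trivial gains. It suffices to find a nonzero field fixed by the remaining bond gains and by the isometries $\sigma$ of the pendant vertices. Assigning that field to every vertex of the component, and zero elsewhere, shows that $\tau>0$.

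*Case 1: $v$ has three pendant neighbours.* Let $o_1,o_2,o_3\in\mathbb R^4$ be the centres of their isometries. By (13), the vectors $p,o_1,o_2,o_3$ are dependent. Since $p$ is generic, the $o_i$ lie in a two-dimensional subspace, with basis $y,z$ say. The nonzero field $h(y,z)$ lies in every $h(o_i,\mathbb R^4)$, as required.

*Case 2: $v$ has one pendant neighbour and lies on a 2-cycle.* Lift the 2-cycle to a path $v,x,\gamma v$. Let $\lambda_{vx}$ be the force $t(\gamma p-p)$ at $p$. By (5) at $x$, $\lambda_{\gamma v,x}$ is the opposite force. Applying $\gamma^{-1}$ shows that $\lambda_{v,\gamma^{-1}x}$ is the force $t(\gamma^{-1}p-p)$ at $p$. So (13) reads
$$t(\gamma+\gamma^{-1}-2)p+t'(\sigma-1)p=0,\qquad t,t'\ne0.$$
In particular $N=\gamma+\gamma^{-1}-2$ is nonzero. Lemma 11 gives a nonzero field fixed by $\gamma$ and $\sigma$.

*Case 3: $v$ is joined to a heavy vertex $v'\neq v$ by three paths of length two.* Put $q=p_{v'}$. The points $a_i$ are $q,\gamma q,\delta q$ for some gains $\gamma,\delta$. Since $p$ is generic, (13) forces them to be collinear, and this then holds for all $q$. If $\gamma=1$, take any nonzero field in $\mathfrak g^\delta$. Otherwise apply Lemma 11 with $N=\gamma-1$.

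*Case 4: $v$ is joined to a heavy vertex $v'\neq v$ by two paths of length two, and each has one pendant neighbour.* Put $q=p_{v'}$, and let $\sigma,\sigma'$ be the isometries of the two pendant vertices. The points $a_i$ are $q,\gamma q,\sigma p$. We have $\gamma\ne1$, since $q-p$ and $\sigma p-p$ are independent.

Let $o$ be the centre of $\sigma$. By (13), the vectors $p,q,\gamma q,o$ are dependent in $\mathbb R^4$. Since $p$ is generic, $q,\gamma q,o$ are dependent. Hence $(\gamma-1)q$ and $(\sigma-1)q$ are dependent for all $q$.

The same argument at $v'$ shows that $(\gamma^{-1}-1)p$ and $(\sigma'-1)p$ are dependent for all $p$. Lemma 11 gives a nonzero field fixed by $\gamma$, $\sigma$ and $\sigma'$.

In every case $\tau>0$, a contradiction. This completes the proof of Theorem 2. ∎

With $\Gamma$ trivial, the argument also reproves the three-dimensional molecular theorem [5]. Likewise, Theorem 1 then gives the finite body-bar-hinge theorem of Jackson and Jordán [4].
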